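\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Small-Support Strategies of Blotto Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Colonel Blotto} game, two players split their troops among weighted battlefields, and each battlefield goes to the side that sends more. Behnezhad, Blum, Derakhshan, Hajiaghayi, Papadimitriou and Seddighin proved that the best strategy with a support of constant size admits a polynomial time approximation scheme. Their result covers discrete and continuous troops, and two objectives: the expected utility, and the probability of reaching a given utility.

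We give one short proof of all four cases, for every constant support size. It rests on a single lemma, which compares two supports through a constant number of statistics. An averaging argument then reduces the continuous game to the discrete one, and one dynamic program solves the latter. The proof also removes the assumptions on the ratio of the two armies that were made in two of the four cases.
\end{abstract}

\section{Introduction}

The \emph{Colonel Blotto} game goes back to Borel \cite{borel} and is a standard model of competition on many fronts. Two players simultaneously allocate \emph{troops} to \emph{battlefields}, and each collects the weights of the battlefields that he wins. In an election, for instance, the troops are campaign resources and the weights are electoral votes.

A strategy maximizing the guaranteed expected utility of the discrete game can be found in polynomial time \cite{duels,faster}. A candidate, however, cares about the chance of a majority. This leads to the $(u,p)$-maximin strategies of \cite{elections}, which secure utility $u$ with probability $p$. Under either objective, a strategy that mixes many allocations is hard to carry out. Behnezhad \textit{et al.}\ \cite{source} therefore asked for the best strategy that mixes at most $c$ of them. Their main result is that this non-convex problem has a polynomial time approximation scheme (PTAS) for every constant $c$.

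To our knowledge, theirs is the only proof of this result so far. It handles the continuous game by pruning an exponential family of polytopes and running the ellipsoid method on each survivor. It handles the discrete game by designing greedy opponents and analyzing the states in which they stop. Both arguments proceed from $c=1$ to $c=2$ to general $c$, and both are then adapted to expected utility. We replace them by one argument, which assumes only textbook linear programming.

The ingredients have precedents. From \cite{source} we take the split into heavy and light battlefields, the description of a response by sets, the linearity of its cost once the allocations are ordered, and the equalizing of battlefields of the same weight and order. The closest technique is that of Bichler and Ghosh \cite[Section~3.2]{bg}. They compute approximate Nash equilibria of discrete Blotto games by a dynamic program that stores a table of costs for the heavy battlefields and Lagrangian sums, at guessed prices, for the light ones. Our dynamic program has the same design. Their guarantee concerns expected utility, with an error proportional to the total weight, and does not give the theorem considered here. Related ideas appear in knapsack interdiction: Chen, Wu and Zhang \cite{cwz} reduce the follower's choices on large items to a constant number, and Weninger \cite{weninger} enumerates vectors of Lagrange multipliers as vertices of polyhedra, as we do. Scaling weights and rounding a vertex of a linear program are classical \cite{ik,fc}. What we add is the comparison of all $c$ utilities at once with no error in the number of troops, the reduction from continuous to discrete troops, and the resulting common proof.

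\section{Preliminaries}

We write $[c]=\{1,\dots,c\}$. For $A\subseteq[c]$, let $\one_A$ be its indicator vector and let $\lambda(A)=\sum_{j\in A}\lambda_j$. Inequalities between vectors, and expressions such as $\min(T,v)-\delta$ with scalars $T$ and $\delta$, are read coordinatewise.

\paragraph{The Colonel Blotto game.}
There are $k$ battlefields with positive integer weights $w_1,\dots,w_k$. Player~1 has $n>0$ troops and player~2 has $m$. They choose nonnegative vectors $x$ and $y$ with $\sum_i x_i\le n$ and $\sum_i y_i\le m$. These are integral in the \emph{discrete} game and real in the \emph{continuous} game. Ties go to player~2, so player~1 receives $\mathsf{u}(x,y)=\sum_{i:x_i>y_i}w_i$.

\paragraph{The objectives.}
A \emph{plan} $X=(x^1,\dots,x^c)$ is a tuple of pure strategies of player~1, with repetitions allowed. Its $i$th \emph{column} is $X_i=(x_i^1,\dots,x_i^c)$. A \emph{$c$-strategy} is a plan together with a probability vector $q\in\mathbb{R}^c$. For a nondecreasing function $f$, its \emph{$f$-guarantee} is
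\[
\min_y\ \sum_{j\in[c]} q_j\, f\big(\mathsf{u}(x^j,y)\big).
\]
Letting player~2 randomize does not change this minimum. For $f(t)=t$ it is the guaranteed expected utility, whose maximum over $c$-strategies we denote by $\opt$. A $c$-strategy is \emph{$(u,p)$-maximin} if its guarantee is at least $p$ when $f$ is the indicator of $t\ge u$.

\paragraph{Responses.}
A \emph{response} $S=(S_1,\dots,S_k)$ names, for each battlefield $i$, the set $S_i\subseteq[c]$ of pure strategies to which player~2 concedes it. He has to match all the others. Accordingly, let $\kappa(a,A)=\max_{j\notin A}a_j$, with $\kappa(a,[c])=0$, and define the \emph{cost} and the \emph{gain} of $S$ by
\[
\cost_X(S)=\sum_i\kappa(X_i,S_i),\qquad\qquad g(S)=\sum_i w_i\one_{S_i}.
\]
The same notation applies to responses on a subset of the battlefields. Costs never exceed $cn$. Call $S$ \emph{affordable} against $X$ if $\cost_X(S)\le m$, and let $R(X)$ be the set of gains of affordable responses.

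\begin{observation}\label{obs:responses}
In both games, the $f$-guarantee of $(X,q)$ equals $\min_{v\in R(X)}\sum_j q_jf(v_j)$.
\end{observation}
\begin{proof}
Given $y$, the sets $S_i=\{j:x_i^j>y_i\}$ satisfy $\kappa(X_i,S_i)\le y_i$ and $g(S)_j=\mathsf{u}(x^j,y)$. Given an affordable $S$, the allocation $y_i=\kappa(X_i,S_i)$ is legal and satisfies $\mathsf{u}(x^j,y)\le g(S)_j$.
\end{proof}

There are finitely many possible sets $R(X)$, so the maximum defining $\opt$ is attained.

\paragraph{Linear programming.}
We use three standard facts \cite{schrijver}. Let $P$ be a nonempty polyhedron in $\mathbb{R}^d$ given by $z\ge0$ and $r$ further linear equations or inequalities.
\begin{enumerate}
\item[(LP1)] A linear program over $P$ with a finite optimum has an optimal vertex. Every vertex has at most $r$ nonzero coordinates.
\item[(LP2)] (Cramer's rule.) If the constraints have integer data of absolute value at most $B\ge1$, then every vertex has the form $a/D$, where $D\ge1$ and the entries of $a\ge 0$ are integers at most $d!\,B^d$.
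\item[(LP3)] (Duality.) If $P$ is bounded and some $z\in P$ satisfies $Cz\le b$, then
\[
\min\{\gamma\cdot z: z\in P,\ Cz\le b\}=\max_{\lambda\ge0}\ \min_{z\in P}\ \big(\gamma\cdot z+\lambda\cdot(Cz-b)\big),
\]
and the maximum is attained.
\end{enumerate}

\section{Our Results \& Techniques}

\begin{theorem}\label{thm:main}
Fix an integer $c\ge1$ and a rational $\epsilon\in(0,1)$. In both the discrete and the continuous game, the following can be done in deterministic polynomial time.
\begin{enumerate}
\item[(a)] Given $u$, find a $((1-\epsilon)u,p)$-maximin $c$-strategy whenever a $(u,p)$-maximin $c$-strategy exists. The algorithm need not know $p$.
\item[(b)] Find a $c$-strategy with guaranteed expected utility at least $(1-\epsilon)\opt$.
\end{enumerate}
\end{theorem}

As in \cite{source}, the running time in the discrete game may be polynomial in the number of troops $n$. All other numbers, including the rational budgets of the continuous game, are written in binary. The exponents depend on $c$ and $\epsilon$.

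Theorem~\ref{thm:main} contains the approximation schemes of \cite[Sections~5--7]{source}. There, the continuous case of (a) assumes $n\ge(1+\epsilon)m/\lfloor(1-p)c+1\rfloor$, and the discrete case of (b) assumes $n\ge(1+\epsilon)m/c$. We need neither assumption. We also recover the exact algorithm of \cite{source} for continuous games with equal weights. The hardness theorem of that paper concerns a different game and is not treated here.

\paragraph{The proof in a nutshell.}
We look for a short list of plans that contains a substitute for \emph{every} plan. The objective and the probabilities then matter only when we choose from the list, so no theory of optimal probabilities is needed.

To compare two plans, we ask how many troops player~2 needs to hold the $c$ utilities below given levels. On heavy battlefields the answers form a table of constant size. On light battlefields we let him pay a price $\lambda_j$ for each unit of utility conceded to $x^j$, which turns his problem into a sum over battlefields. Pricing the utilities, where \cite{bg} prices the troops, lets us control each of them separately. A constant number of price vectors suffices for each plan, so a plan is summarized by a constant number of statistics.

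\subsection{Paper Outline}
Section~\ref{sec:compare} proves the comparison lemma. Section~\ref{sec:cont} reduces the continuous game to the discrete one, and Section~\ref{sec:disc} builds the list. Section~\ref{sec:prob} chooses from the list and completes the proof of Theorem~\ref{thm:main}.

\section{Comparing Two Plans}\label{sec:compare}

Fix a rational \emph{target} $T>0$ and a constant integer $L\ge1$, both to be chosen in Section~\ref{sec:prob}, and put $\tau=T/L$. We change the unit of utility so that $T=kL^2$ and $\tau=kL$.

\paragraph{Rounding the weights.}
First cap every weight at $T$. Call a battlefield \emph{heavy} if its weight is at least $\tau$, and \emph{light} otherwise. Round heavy weights down to multiples of $k$, and light weights down to integers. From now on $w$, $g$ and $R$ refer to the rounded weights, while $g^\circ$ and $R^\circ$ refer to the original ones. Costs are unaffected.

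\begin{observation}\label{obs:round}
Every response satisfies $\min(T,g^\circ(S))-2\tau\le g(S)\le g^\circ(S)$.
\end{observation}
\begin{proof}
The upper bound holds because no weight increases. After capping, the gain is at least $\min(T,g^\circ(S))$. Rounding then removes at most a $1/L$ fraction of each heavy weight and at most $1$ from each light weight. Thus $g(S)\ge(1-1/L)\min(T,g^\circ(S))-k$, where $T/L=\tau$ and $k\le\tau$.
\end{proof}

\begin{definition}
A plan $X'$ \emph{replaces} $X$ \emph{with loss} $\delta\ge0$ if for every $v'\in R(X')$ there is a $v\in R(X)$ with $v'\ge\min(T,v)-\delta$.
\end{definition}

Losses add along a chain of replacements, and the loss is $0$ if $R(X')\subseteq R(X)$.

\paragraph{The statistics.}
For $h\in\{0,k,2k,\dots,T\}^c$ and a \emph{price vector} $\lambda\in\mathbb{R}^c_{\ge0}$, define
\begin{align*}
H_X(h)&=\min\{\cost_X(S): S\text{ is a response on the heavy battlefields, }\min(T,g(S))=h\},\\
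\Phi_X(\lambda)&=\sum_{i\text{ light}}\ \min_{A\subseteq[c]}\big(\kappa(X_i,A)+w_i\lambda(A)\big),
\end{align*}
where $\min\emptyset=\infty$. The table $H_X$ has $(L^2+1)^c$ entries. By the definition of $\Phi_X$, every response $S$ on the light battlefields with $g(S)\le b$ satisfies
\begin{equation}\label{eq:weak}
\cost_X(S)\ \ge\ \Phi_X(\lambda)-\lambda\cdot b .
\end{equation}
At the right price this bound is attained, provided that we relax $b$ slightly. In the discrete game, let $M=c!\,(n+\tau)^c$, and let $\Lambda$ be the set of vectors $a/D$ with $a\in\{0,\dots,M\}^c$ and $D\in[M]$. This set has polynomial size.

\begin{claim}\label{cl:price}
For every plan $X$ and every $b\in\mathbb{R}^c_{\ge0}$, there are a price vector $\lambda$ and a response $S$ on the light battlefields such that
\[
\cost_X(S)\le\Phi_X(\lambda)-\lambda\cdot b\qquad\text{and}\qquad g(S)\le b+c\tau .
\]
In the discrete game we can take $\lambda\in\Lambda$.
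\end{claim}
\begin{proof}
Consider the following program, with a variable $z_{iA}\ge0$ for each light $i$ and each $A\subseteq[c]$:
\[
\text{minimize }\sum_{i,A}z_{iA}\,\kappa(X_i,A)\quad\text{subject to}\quad
\sum_A z_{iA}=1\ \text{ for all }i,\qquad \sum_{i,A}z_{iA}\,w_i\one_A\le b .
\]
It is feasible, since we may set every $z_{i\emptyset}=1$. By (LP3), its value is the maximum of $\Phi_X(\lambda)-\lambda\cdot b$ over $\lambda\ge0$. Let $\lambda$ be a maximizer.

Take an optimal vertex $z$. Every light battlefield has a nonzero variable, so by (LP1) at most $c$ of them have more than one. On these set $S_i=[c]$, which costs nothing and adds at most $c\tau$ in total to each coordinate of the gain. On the others let $S_i$ be the set $A$ with $z_{iA}=1$. This $S$ satisfies both inequalities.

In the discrete game, fix sets $A_i$ attaining the minima in $\Phi_X(\lambda)$. The price vectors for which all the $A_i$ remain minimizers form a polyhedron in $\mathbb{R}^c_{\ge0}$ whose constraints have integer data of absolute value at most $n+\tau$. It contains $\lambda$, and the function being maximized is affine on it. Hence one of its vertices is also a maximizer, and by (LP2) that vertex lies in $\Lambda$.
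\end{proof}

We need prices only for the points of the grid $\Gamma=\big(\{0,\tau,2\tau,\dots,T\}\cup\{kT\}\big)^c$, of which there are at most $(L+2)^c$. For a plan $X$, fix a price vector $\lambda_b$ as in Claim~\ref{cl:price} for each $b\in\Gamma$, and call these \emph{the prices of $X$}.

\begin{lemma}[Comparison]\label{lem:compare}
Let $(\lambda_b)_{b\in\Gamma}$ be the prices of $X$. If a plan $X'$ satisfies $H_{X'}\ge H_X$ and $\Phi_{X'}(\lambda_b)\ge\Phi_X(\lambda_b)$ for all $b\in\Gamma$, then $X'$ replaces $X$ with loss $(c+1)\tau$.
\end{lemma}
\begin{proof}
Let $S'$ be affordable against $X'$, with heavy part $S'_{\mathrm h}$ and light part $S'_{\ell}$. Since $H_X\le H_{X'}$, there is a heavy response $S_{\mathrm h}$ with
\[
\cost_X(S_{\mathrm h})\le\cost_{X'}(S'_{\mathrm h})\qquad\text{and}\qquad\min(T,g(S_{\mathrm h}))=\min(T,g(S'_{\mathrm h})).
\]
Let $b$ be the least point of $\Gamma$ with $b\ge g(S'_\ell)$, which exists because gains are at most $kT$. Claim~\ref{cl:price} gives a light response $S_\ell$ with $g(S_\ell)\le b+c\tau$ and
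\[
\cost_X(S_\ell)\ \le\ \Phi_X(\lambda_b)-\lambda_b\cdot b\ \le\ \Phi_{X'}(\lambda_b)-\lambda_b\cdot b\ \le\ \cost_{X'}(S'_\ell),
\]
where the last step is \eqref{eq:weak}. So $S=(S_{\mathrm h},S_\ell)$ is affordable against $X$.

It remains to check that $g(S')_j\ge\min(T,g(S)_j)-(c+1)\tau$ for each $j$. This is clear if $g(S')_j\ge T$. Otherwise both parts of $g(S')_j$ are below $T$. Then $g(S_{\mathrm h})_j=g(S'_{\mathrm h})_j$ and $b_j\le g(S'_\ell)_j+\tau$, so $g(S)_j\le g(S')_j+(c+1)\tau$.
\end{proof}

\section{Continuous Colonel Blotto}\label{sec:cont}

In this section we show that player~1 may cut his army into polynomially many equal units.

\begin{lemma}\label{lem:cont}
Let $d=c\cdot c!\,(L^2+1)+1$ and $N_0=d!\,(kT)^d=k^{O(1)}$. Every plan $X$ of the continuous game is replaced, with loss $(c+1)\tau$, by a plan $(n/N)Z$, where $N\in[N_0]$ and $Z$ is an integral plan for $N$ troops.
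\end{lemma}
\begin{proof}
For each battlefield $i$, choose a permutation of $[c]$ that sorts $X_i$. Put two battlefields in the same \emph{class} if they have the same permutation and are either both light, or both heavy with equal weights. There are at most $c!\,(L^2+1)$ classes. For a class $G$, let $w(G)$ be its total weight, and let $K_G$ be the convex cone of nonnegative vectors sorted by its permutation. On $K_G$, each function $\kappa(\cdot,A)$ is a fixed coordinate or zero, and so is linear.

\medskip\noindent\textbf{Step 1: Averaging.}
Spread the troops of each class in proportion to the weights. That is, define a plan $\bar X$ by
\[
\bar X_i=w_i\bar a_G\quad(i\in G),\qquad\text{where}\qquad \bar a_G=\frac{1}{w(G)}\sum_{i\in G}X_i\ \in K_G .
\]
If $w(G)=0$, take $\bar a_G=0$. Such a class contributes $0$ to both $\Phi_X$ and $\Phi_{\bar X}$.

Given a heavy response $S$, permute its sets uniformly at random within each class. The gain is unchanged, and by linearity the expected cost against $X$ is $\cost_{\bar X}(S)$. Some permutation costs no more than this, so $H_X\le H_{\bar X}$.

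For a light class $G$ with $w(G)>0$, a sum of minima is at most the minimum of the sums. By linearity,
\[
\sum_{i\in G}\min_A\big(\kappa(X_i,A)+w_i\lambda(A)\big)\ \le\ w(G)\min_A\big(\kappa(\bar a_G,A)+\lambda(A)\big).
\]
The right side is the contribution of $G$ to $\Phi_{\bar X}(\lambda)$. Hence $\Phi_X\le\Phi_{\bar X}$ at every price, and by Lemma~\ref{lem:compare}, $\bar X$ replaces $X$ with loss $(c+1)\tau$.

\medskip\noindent\textbf{Step 2: Moving to a vertex.}
It suffices to find $N$ and $Z$ with $R((n/N)Z)\subseteq R(\bar X)$. Let $\mathcal{F}$ be the set of responses that are not affordable against $\bar X$. If $\mathcal{F}$ is empty, take $N=1$ and $Z=0$. Otherwise, consider the following linear program in $\mu\ge0$ and the vectors $a_G\in K_G$, which is used only in the analysis:
\[
\text{maximize }\mu\quad\text{subject to}\quad \sum_G w(G)\,a_G\le 1,\qquad
\sum_G\sum_{i\in G}w_i\,\kappa(a_G,S_i)\ge\mu\ \text{ for all }S\in\mathcal{F}.
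\]
Its value is at most $c$. It exceeds $m/n$, as the choice $a_G=\bar a_G/n$ shows. There are at most $d$ variables, and the data are integers of absolute value at most $kT$. By (LP1) and (LP2), there is an optimal solution with a common denominator $N\le N_0$.

For this solution, set $Z_i=Nw_ia_G$ for $i\in G$. Then $Z$ is an integral plan for $N$ troops. Every $S\in\mathcal{F}$ costs at least $n\mu>m$ against $(n/N)Z$, which gives the required inclusion.
\end{proof}

\section{Discrete Colonel Blotto}\label{sec:disc}

For integral plans, the statistics in Lemma~\ref{lem:compare} take only polynomially many values. We keep one plan for each combination of values.

\begin{lemma}\label{lem:disc}
In time $(nk)^{O(1)}$ one can compute a list of integral plans such that, for any real $m\ge0$, every integral plan is replaced with loss $(c+1)\tau$ by a member of the list.
\end{lemma}
\begin{proof}
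We run the following procedure for each of the polynomially many tuples $(\lambda_b)_{b\in\Gamma}\in\Lambda^\Gamma$. The \emph{signature} of an integral plan $X$ on the first $i$ battlefields consists of the vector $X_1+\dots+X_i$ of troops used, the table $H_X$, and the numbers $\Phi_X(\lambda_b)$ for $b\in\Gamma$. The entries of $H_X$ lie in $\{0,\dots,cn,\infty\}$. Each $\Phi_X(\lambda_b)$ lies in $[0,cn]$ and is a multiple of $1/D$, where $D\le M$ is the denominator of $\lambda_b$. A signature thus has a constant number of entries with polynomially many values each.

When a column $a$ is appended for battlefield $i+1$, the new signature depends only on $a$ and the old signature. The troop vector increases by $a$. If the battlefield is light, each $\Phi(\lambda_b)$ gains one term. If it is heavy, the table becomes
\begin{equation}\label{eq:table}
H^{\mathrm{new}}(h)=\min_{h',A}\big\{H(h')+\kappa(a,A):\ \min(T,h'+w_{i+1}\one_A)=h\big\}.
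\end{equation}

Start from the empty plan. At each battlefield, extend every stored plan by every column in $\{0,\dots,n\}^c$ that keeps all $c$ allocations within budget, and store one plan for each signature obtained. By induction, every signature of a legal plan on the first $i$ battlefields is represented after step $i$. Add the plans stored after step $k$ to the list.

Now let $X$ be any integral plan. The run that uses the prices of $X$ lists a plan with the same signature as $X$, and Lemma~\ref{lem:compare} applies.
\end{proof}

\begin{corollary}\label{cor:list}
In both games, one can compute in polynomial time a list of plans with the following property. For every plan $X$ there is a listed plan $X'$ such that
\begin{equation}\label{eq:list}
\text{for every }v'\in R(X')\text{ there is }v\in R^\circ(X)\text{ with }v'\ge\min(T,v)-(2c+4)\,T/L .
\end{equation}
\end{corollary}
\begin{proof}
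In the discrete game, take the list of Lemma~\ref{lem:disc}. In the continuous game, apply that lemma with budgets $N$ and $mN/n$ for every $N\in[N_0]$, and multiply the resulting plans by $n/N$. Scaling a plan and the opponent's budget by the same factor does not change $R$. So, by Lemma~\ref{lem:cont}, every plan is replaced by a listed one with loss $2(c+1)\tau$. In either game, passing from $R(X)$ to $R^\circ(X)$ adds $2\tau$ by Observation~\ref{obs:round}.
\end{proof}

\section{Probability Distribution Over the Support}\label{sec:prob}

For a listed plan $X'$, the set $R(X')$ can be computed in polynomial time. Indeed, all gains lie in $\{0,\dots,k^2L^2\}^c$, and recurrence \eqref{eq:table}, run on all battlefields and without the cap, finds the least cost of each. Having done this, we return to the original unit of utility.

For either objective $f$, we solve the following linear program of polynomial size for every listed plan:
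\begin{equation}\label{eq:prob}
\text{maximize }t\quad\text{subject to}\quad q\ge0,\qquad\sum_jq_j=1,\qquad\sum_jq_jf(v'_j)\ge t\ \text{ for all }v'\in R(X').
\end{equation}
We output the pair $(X',q)$ with the largest $t$. Rounding only lowered the weights, so by Observation~\ref{obs:responses} its $f$-guarantee in the original game is at least $t$. It remains to choose $T$ and $L$.

\subsection{$(u,p)$-Maximin Strategies}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $u>0$. Take $T=u$ and $L=\lceil(2c+4)/\epsilon\rceil$, and let $f$ be the indicator of reaching $(1-\epsilon)u$. Suppose that $(X,q)$ is $(u,p)$-maximin, and let $X'$ be given by Corollary~\ref{cor:list}. For $v'$ and $v$ as in \eqref{eq:list}, $v_j\ge u$ implies $v'_j\ge(1-\epsilon)u$. Hence
\[
\sum_jq_jf(v'_j)\ \ge\sum_{j:\,v_j\ge u}q_j\ \ge\ p,
\]
and the value of \eqref{eq:prob} for $X'$ is at least $p$.
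\end{proof}

\subsection{Extension to Maximin Strategies}

Here the cap needs care, since a rarely played allocation might contribute through a very large utility. Mixing in the uniform distribution removes this difficulty.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It suffices to achieve $(1-2\epsilon)\opt$. Let $W$ be the total original weight. Take $f(t)=t$ and $L=\lceil2c(2c+4)/\epsilon^2\rceil$. Run the algorithm with $T=2^s/\epsilon$ for $s=0,\dots,\lceil\log_2(cW)\rceil$, and keep the output with the largest value in \eqref{eq:prob}.

Let $(X,q)$ be optimal, and assume $\opt>0$, as otherwise any output will do. Every vector of $R^\circ(X)$ is then nonzero and integral, so the uniform distribution on $X$ guarantees $1/c$. Thus $1\le c\,\opt\le cW$, and one of the runs has
\[
c\,\opt/\epsilon\ \le\ T\ \le\ 2c\,\opt/\epsilon .
\]
Put $\tilde q_j=(1-\epsilon)q_j+\epsilon/c$. We claim that every $v\in R^\circ(X)$ satisfies $\sum_j\tilde q_j\min(T,v_j)\ge(1-\epsilon)\opt$. If some $v_j\ge T$, that term alone is at least $\epsilon T/c\ge\opt$. Otherwise the sum is at least $(1-\epsilon)\,q\cdot v\ge(1-\epsilon)\opt$.

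In this run the loss in \eqref{eq:list} is $(2c+4)T/L\le\epsilon\,\opt$. So for the plan $X'$ of Corollary~\ref{cor:list}, the vector $\tilde q$ is feasible in \eqref{eq:prob} with $t=(1-2\epsilon)\opt$.
\end{proof}

\subsection{Uniform Setting}

\begin{corollary}
In the continuous game with all weights equal to $1$, both problems of Theorem~\ref{thm:main} can be solved with $\epsilon=0$ in polynomial time.
\end{corollary}
\begin{proof}
Skip the rounding, and follow the proof of Lemma~\ref{lem:cont} with one class per permutation. The random permutation in Step~1 now applies to entire responses and gives $R(\bar X)\subseteq R(X)$. Step~2 then gives a plan $X'$ with $R(X')\subseteq R(X)$ whose columns in class $G$ all equal $na_G$. The vectors $a_G\in[0,1]^c$ have a common denominator at most $k^{O(1)}$. Up to renaming battlefields, $X'$ is determined by these vectors and the class sizes, so there are polynomially many candidates. Solve \eqref{eq:prob} for each.
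\end{proof}

\end{document}
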